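\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\on}{\operatorname}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\on{U}}
\newcommand{\SU}{\on{SU}}
\newcommand{\SO}{\on{SO}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\tr}{\on{tr}}
\newcommand{\diag}{\on{diag}}
\newcommand{\Herm}{\on{Herm}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Ginzburg-Weinstein via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poisson manifolds $\mf{u}(n)^*$ and $\U(n)^*$ both carry
Gelfand-Zeitlin systems. Matching their action-angle variables identifies
an open dense subset of one with an open dense subset of the other. Alekseev
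and Meinrenken proved that this identification extends to a global Poisson
diffeomorphism, as conjectured by Flaschka and Ratiu.

We give a short proof by linear algebra. We write the map in terms of divided
differences of the exponential function, by a formula that is defined and
real-analytic on all Hermitian matrices. The same formula for the logarithm
gives the inverse.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

Let $K$ be a compact Lie group with its standard Poisson structure. Ginzburg
and Weinstein \cite{GW} showed that $\mf{k}^*$ and the dual group $K^*$ are
isomorphic as Poisson manifolds. For $K=\U(n)$ both spaces have
Gelfand-Zeitlin systems, found by Guillemin-Sternberg \cite{GS} and by
Flaschka-Ratiu \cite{FR1}. Flaschka and Ratiu conjectured \cite{FR1,FR2} that
some Ginzburg-Weinstein diffeomorphism carries the first system to the second,
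and Alekseev and Meinrenken \cite{AM} proved this. The map is easy to describe
on an open dense set. The difficulty is to extend it smoothly to the points
where eigenvalues collide and the angle variables are undefined. In this paper
we do so by an elementary formula. We begin by recalling the results of
\cite{AM}, the first three of which are statements about matrices.

Write $\Herm(n)\supset\Sym(n)$ for the Hermitian and the real symmetric
$n\times n$ matrices, and add a superscript $+$ for the positive definite
ones. Let $A^{(k)}$ be the upper left $k\times k$ corner of $A\in\Herm(n)$,
with eigenvalues $\lambda^{(k)}_1\le\dots\le\lambda^{(k)}_k$. Together these
numbers form the \emph{Gelfand-Zeitlin map} $\lambda$. On $\Herm^+(n)$ we also
have $\mu=\log\lambda$, taken componentwise.

\begin{theorem}[\cite{AM}]\label{th:real}
Exactly one continuous map $\psi\colon\Sym(n)\to\SO(n)$ with $\psi(0)=I$ has
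the property that $\gamma(A)=\exp(\Ad_{\psi(A)}A)$ satisfies
$\mu\circ\gamma=\lambda$. This map is real-analytic, and
$\gamma\colon\Sym(n)\to\Sym^+(n)$ is a real-analytic diffeomorphism.
\end{theorem}

The Hermitian version involves a torus action. By Cauchy's interlacing theorem,
\[
\lambda^{(k+1)}_i\le\lambda^{(k)}_i\le\lambda^{(k+1)}_{i+1},
\qquad 1\le i\le k<n.
\]
Let $\mf{C}_0(n)$ be the open convex cone on which all these inequalities are
strict. A subscript $0$, as in $\Herm_0(n)$, indicates the matrices with
$\lambda(A)\in\mf{C}_0(n)$. Such a matrix has simple spectrum. None of its
eigenvectors has last entry zero, since otherwise it would share an eigenvalue
with $A^{(n-1)}$. Hence there is a unique $V(A)\in\U(n)$ with positive last row
such that
\[
A=V(A)\diag(\lambda^{(n)}_1,\dots,\lambda^{(n)}_n)V(A)^{-1}.
\]
We always regard $\U(k)$ as the upper left block of $\U(n)$. Let
$T(k)\subset\U(k)$ be the diagonal torus. The \emph{Gelfand-Zeitlin torus}
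$\T=T(1)\times\dots\times T(n-1)$ acts on $\Herm_0(n)$ by
\begin{equation}\label{eq:action}
t\bullet A=\Ad_{\chi(t,A)}A,\qquad
\chi(t,A)=\chi_1\cdots\chi_{n-1},\qquad
\chi_k=\Ad_{V(A^{(k)})}t_k .
\end{equation}

\begin{theorem}[\cite{AM}]\label{th:herm}
Exactly one continuous map $\gamma\colon\Herm(n)\to\Herm^+(n)$ satisfies the
following conditions:
\begin{enumerate}
\item[(a)] $\mu\circ\gamma=\lambda$;
\item[(b)] $\gamma(t\bullet A)=t\bullet\gamma(A)$ for $t\in\T$ and
$A\in\Herm_0(n)$;
\item[(c)] $\gamma$ maps each connected component of $\Sym_0(n)$ into itself.
\end{enumerate}
It is a real-analytic diffeomorphism. Moreover,
\begin{enumerate}
\item[(d)] $\gamma$ commutes with conjugation by $T(n)$;
\item[(e)] $\gamma(A+uI)=e^u\gamma(A)$ for $u\in\R$;
\item[(f)] $\gamma(\ol A)=\ol{\gamma(A)}$;
\item[(g)] $\gamma(A)^{(k)}=\gamma(A^{(k)})$, and
$\gamma(B\oplus0)=\gamma(B)\oplus I$ for $B\in\Herm(k)$.
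\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{AM}]\label{th:psi}
The map $\psi$ of Theorem \ref{th:real} has exactly one continuous extension
$\psi\colon\Herm(n)\to\SU(n)$ such that
\begin{equation}\label{eq:equiv}
\psi(t\bullet A)=\chi(t,\gamma(A))\,\psi(A)\,\chi(t,A)^{-1},
\qquad t\in\T,\ A\in\Herm_0(n),
\end{equation}
with $\gamma$ as in Theorem \ref{th:herm}. The extension is real-analytic, and
$\gamma(A)=\exp(\Ad_{\psi(A)}A)$. It commutes with conjugation by $T(n)$ and
with complex conjugation, and $\psi(B\oplus0)=\psi(B)\oplus I$ for
$B\in\Herm(k)$.
\end{theorem}

The group $\U(n)^*$ consists of the upper triangular matrices $X$ with positive
diagonal. Identify it with $\Herm^+(n)$ by $X\mapsto X^*X$, and identify
$\mf{u}(n)^*$ with $\Herm(n)$ by the derivative of this map at $I$. The two
Poisson structures are written out in Section \ref{sec:poisson}, where we also
compare these conventions with those of \cite{AM}.

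\begin{theorem}[\cite{AM}]\label{th:poisson}
The diffeomorphism $\gamma\colon\mf{u}(n)^*\to\U(n)^*$ is Poisson.
\end{theorem}

We now state our formula. Let $J\subset\R$ be an open interval and
$f\colon J\to\R$ a real-analytic function with $f'>0$. The cases we need are
$\exp$ and $\log$. The divided difference
\[
f[x,y]=\frac{f(x)-f(y)}{x-y}=\int_0^1 f'\big(x+s(y-x)\big)\,\dd s
\]
is positive and real-analytic on all of $J\times J$. Let $\Herm^J(n)$ be the
open convex set of Hermitian matrices with spectrum in $J$. Functions of a
Hermitian matrix are defined by the spectral theorem, and $E_y(A)$ denotes the
orthogonal projection onto $\ker(A-yI)$. For $A\in\Herm^J(n)$ with $n\ge2$, put
$B=A^{(n-1)}$ and define positive functions of $z\in J$ by
\[
\rho_A(z)=\frac{\det f[z,A]}{\det f[z,B]},\qquad
g_A(z)=\sqrt{f'(z)\rho_A(z)},\qquad
h_A(z)=\sqrt{\frac{f'(z)}{\rho_A(z)}} .
\]
Then set
\begin{equation}\label{eq:phi}
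\phi_f(A)=\sum_{y\in\on{spec}A}h_A(y)
\begin{pmatrix} g_A(B)\,f[B,y]^{-1}&0\\ 0&1\end{pmatrix}E_y(A).
\end{equation}
Finally, extending each factor by an identity block, let
\begin{equation}\label{eq:psi}
\psi_f(A)=\phi_f(A^{(2)})\cdots\phi_f(A^{(n)}),\qquad
\gamma_f(A)=\psi_f(A)\,f(A)\,\psi_f(A)^*.
\end{equation}
For $n=1$ this means $\psi_f=1$ and $\gamma_f=f$.

\begin{theorem}\label{th:formula}
The map $\psi_f$ is real-analytic on $\Herm^J(n)$, with values in $\SU(n)$. The
map $\gamma_f\colon\Herm^J(n)\to\Herm^{f(J)}(n)$ is a real-analytic
diffeomorphism with inverse $\gamma_{f^{-1}}$, and
$\lambda\circ\gamma_f=f\circ\lambda$ componentwise. The maps in Theorems
\ref{th:real}--\ref{th:poisson} are $\psi=\psi_{\exp}$ and
$\gamma=\gamma_{\exp}$.
\end{theorem}

\emph{Example.} The mechanism is already visible for $n=2$. Suppose $A$ has
diagonal entries $a,-a$, upper right entry $b$, and eigenvalues $\pm r$, so
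that $|b|^2=r^2-a^2$. The upper right entry $\ti b$ of $\gamma(A)$ has the same
phase as $b$, and $|\ti b|^2=(e^r-e^a)(e^a-e^{-r})$. Neither the phase nor the
modulus is a smooth function of $A$. But for $f=\exp$ we have
\[
\ti b=b\,\sqrt{f[a,r]\,f[a,-r]}=b\,\sqrt{\det f[a,A]},
\]
and the expression under the root is positive and real-analytic everywhere.

\medskip
The proof in \cite{AM} builds compatible Ginzburg-Weinstein maps for a chain
of groups. It uses a gauge equivalence between the two Poisson structures,
Moser flows of bisections, the first Poisson cohomology of $\mf{k}^*$, and the
stability of compact group actions. A second approach is due to Xu, following
Boalch \cite{Bo}. In \cite{Xu1} he obtains Ginzburg-Weinstein maps compatible
with the Gelfand-Zeitlin systems from a product with one equivariant factor
for each corner, as in \eqref{eq:psi}. His factors are connection matrices of
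differential equations with an irregular singularity. In \cite{Xu2,Xu3} he
derives from the Stokes data a formula for $\gamma$ on $\Herm_0(n)$, in terms
of eigenvalues and minors. This is the earlier work closest to ours. Up to
conventions, the factors in that formula are the matrices
$\theta^{(k)}C(e^x,e^y)$ of Section \ref{sec:coord}, which do not extend
continuously to $\Herm(n)$.

The step we add is to divide $C(f(x),f(y))$ by $C(x,y)$, entry by entry. Each
difference of eigenvalues turns into a divided difference, which cannot vanish.
The quotients are moreover values of functions that depend symmetrically on
the eigenvalues, so the functional calculus applies and gives \eqref{eq:phi}.
Beyond the definitions of the Poisson structures, the whole proof uses only
the spectral theorem, interlacing, partial fractions and Cauchy's integral
formula. In particular it does not use the Ginzburg-Weinstein theorem. Sections
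\ref{sec:coord} and \ref{sec:poisson} consist of known facts about the dense
set, which we prove for completeness. The extension is carried out in Section
\ref{sec:ext}.

\section{Gelfand-Zeitlin coordinates and uniqueness}\label{sec:coord}

This section introduces coordinates on $\Herm_0(n)$ and deduces the uniqueness
assertions of Theorems \ref{th:real}--\ref{th:psi}.

\subsection{Bordered diagonal matrices}
The following computation is classical. It goes back to L\"owner \cite{Lo}; see
also \cite{GE}. Given $y_1<x_1<y_2<\dots<x_{n-1}<y_n$, define positive numbers
$\beta_i,\nu_r$ by
\begin{equation}\label{eq:betanu}
\beta_i^2=-\frac{\prod_r(x_i-y_r)}{\prod_{j\ne i}(x_i-x_j)},\qquad
\nu_r^2=\frac{\prod_j(y_r-x_j)}{\prod_{s\ne r}(y_r-y_s)} .
\end{equation}
Counting negative factors shows that both right hand sides are positive. Let
$C(x,y)$ be the real $n\times n$ matrix with entries
\begin{equation}\label{eq:C}
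C_{ir}=\frac{\beta_i\,\nu_r}{y_r-x_i}\quad(i<n),\qquad C_{nr}=\nu_r .
\end{equation}

\begin{lemma}\label{lem:border}
For $b\in\C^{n-1}$ and $c\in\R$, the matrix
\[
M=\begin{pmatrix}\diag(x)&b\\ b^*&c\end{pmatrix}
\]
has eigenvalues $y_1,\dots,y_n$ if and only if $c=\sum y_r-\sum x_i$ and
$|b_i|=\beta_i$ for all $i$. Let $M(x,y)$ be the solution with $b_i=\beta_i$.
Then $C(x,y)$ is orthogonal, and its $r$th column is an eigenvector of $M(x,y)$
with eigenvalue $y_r$.
\end{lemma}

\begin{proof}
Put $p(z)=\prod(z-y_r)$ and $q(z)=\prod(z-x_i)$. The first claim follows by
comparing the partial fraction expansions
\[
\frac{\det(zI-M)}{q(z)}=z-c-\sum_i\frac{|b_i|^2}{z-x_i},\qquad
\frac{p(z)}{q(z)}=z-\Big(\sum y_r-\sum x_i\Big)-\sum_i\frac{\beta_i^2}{z-x_i}.
\]
Since $p/q$ vanishes at $y_r$, the vector with entries $\beta_i/(y_r-x_i)$ for
$i<n$ and last entry $1$ is an eigenvector of $M(x,y)$ for $y_r$. Its squared
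length is $(p/q)'(y_r)=p'(y_r)/q(y_r)=\nu_r^{-2}$.
\end{proof}

\subsection{Angle variables}
Let $A\in\Herm_0(n)$ with $n\ge2$. Put $B=A^{(n-1)}$, $x=\lambda^{(n-1)}(A)$ and
$y=\lambda^{(n)}(A)$. The matrix $V(B)^{-1}AV(B)$ has the form considered in
Lemma \ref{lem:border}. Hence it equals $\Ad_{\theta^{(n-1)}}M(x,y)$ for a
unique $\theta^{(n-1)}\in T(n-1)$, whose entries are the phases $b_i/|b_i|$.
Thus
\begin{equation}\label{eq:V}
A=W\,M(x,y)\,W^{-1},\qquad V(A)=W\,C(x,y),\qquad
\text{where } W=V(B)\,\theta^{(n-1)} .
\end{equation}
The second equation holds because $W\in\U(n-1)$ does not change the positive
last row of $C(x,y)$. Applying this construction to each corner $A^{(k+1)}$
gives elements $\theta^{(k)}\in T(k)$, and so a map
$\theta\colon\Herm_0(n)\to\T$. These are the usual angle variables, in the form
used in \cite{Xu3}.

\begin{proposition}\label{prop:coord}
The map $(\lambda,\theta)\colon\Herm_0(n)\to\mf{C}_0(n)\times\T$ is a
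diffeomorphism. In these coordinates the action \eqref{eq:action} is
$(\lambda,\theta)\mapsto(\lambda,t\theta)$, and complex conjugation is
$(\lambda,\theta)\mapsto(\lambda,\ol\theta)$. Replacing $A$ by $aA+uI$, with
$a>0$ and $u\in\R$, does not change $\theta$.
\end{proposition}

\begin{proof}
Simple eigenvalues and their normalized eigenvectors depend smoothly on the
matrix. So by \eqref{eq:V}, the map $A\mapsto(B,y,\theta^{(n-1)})$ is a
diffeomorphism onto the set of triples in which $B\in\Herm_0(n-1)$ and $y$
strictly interlaces the spectrum of $B$. The first claim follows by induction.

Consider a single factor $t_k\in T(k)$. Conjugation by $\chi_k\in\U(k)$ fixes
the corners of size at most $k$ and conjugates the larger ones. It therefore
preserves $\lambda$, as well as $\theta^{(m)}$ for $m<k$. It conjugates
$V(A^{(k)})^{-1}A^{(k+1)}V(A^{(k)})$ by $t_k$, and so multiplies $\theta^{(k)}$
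by $t_k$. For $m>k$ it replaces $V(A^{(m)})$ by $\chi_kV(A^{(m)})$. This leaves
$V(A^{(m)})^{-1}A^{(m+1)}V(A^{(m)})$ unchanged, and with it $\theta^{(m)}$.
Applying $t_{n-1},\dots,t_1$ in turn gives \eqref{eq:action} and proves the
second claim. The remaining claims follow from $V(\ol A)=\ol{V(A)}$ and
$V(aA+uI)=V(A)$.
\end{proof}

In particular, $\Sym_0(n)$ is the set on which all entries of $\theta$ are
$\pm1$, and its components are the level sets of $\theta$. The complement of
$\Herm_0(n)$ is the zero set of a polynomial, namely the product of the
resultants of the characteristic polynomials of consecutive corners. Since
$\Sym_0(n)$ is not empty, it follows that $\Herm_0(n)$ is dense in $\Herm(n)$
and $\Sym_0(n)$ is dense in $\Sym(n)$.

\subsection{Uniqueness}
The arguments for the next two lemmas are those of \cite[Section 2]{AM}.

\begin{lemma}\label{lem:gamma}
A continuous map $\gamma\colon\Herm(n)\to\Herm^+(n)$ satisfies conditions
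{\rm(a)--(c)} of Theorem \ref{th:herm} if and only if it is given on
$\Herm_0(n)$ by $(\lambda,\theta)\mapsto(e^\lambda,\theta)$. There is at most
one such map.
\end{lemma}

\begin{proof}
Conditions (a) and (c) give the formula for $\theta=1$, and then (b) gives it
for all $\theta$. The converse and the uniqueness follow from Proposition
\ref{prop:coord} and density.
\end{proof}

\begin{lemma}\label{lem:psi}
There is at most one map $\psi$ as in Theorem \ref{th:real}, and it has at most
one continuous extension to $\Herm(n)$ satisfying \eqref{eq:equiv}.
\end{lemma}

\begin{proof}
Let $\psi,\gamma$ be as in Theorem \ref{th:real}, and fix $A\in\Sym_0(n)$. For
$0<u\le1$ the matrix
\[
A_u=\frac{\gamma(uA)-I}{u}=\Ad_{\psi(uA)}\frac{e^{uA}-I}{u}
\]
lies in $\Sym_0(n)$, since $\lambda(A_u)=(e^{u\lambda(A)}-1)/u$. It tends to $A$
as $u\to0$. Hence $\theta(\gamma(A))=\theta(A_1)=\theta(A)$, which determines
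$\gamma$ on $\Sym_0(n)$. If $\psi'$ is a second solution, it follows that
$\psi(uA)^{-1}\psi'(uA)$ commutes with $A$ for $0\le u\le1$. This is a
continuous path starting at $I$, and the centralizer of $A$ in $\SO(n)$ is
finite. So $\psi'(A)=\psi(A)$, and $\psi'=\psi$ by density. Finally,
\eqref{eq:equiv} determines an extension on the dense set
$\T\bullet\Sym_0(n)=\Herm_0(n)$.
\end{proof}

\section{The analytic extension}\label{sec:ext}

Here we show that \eqref{eq:psi} is real-analytic everywhere, and that on the
dense set it gives the expected map.

\subsection{Functional calculus with parameters}
We need the following standard fact. Sums of this kind, with divided
differences as coefficients, are familiar from the work of Daletskii and Krein
\cite{DK}.

\begin{lemma}\label{lem:calculus}
Let $F(z,w)$ be a real-analytic function, scalar or $n\times n$ matrix valued,
of $z\in J$ and of a parameter $w$ in an open subset of $\R^N$. Then
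$\sum_{z\in\on{spec}A}F(z,w)E_z(A)$ is real-analytic in $A\in\Herm^J(n)$ and $w$.
\end{lemma}

\begin{proof}
Fix $(A_0,w_0)$. Choose disjoint closed discs centered at the distinct
eigenvalues of $A_0$. Take them so small that $F$ extends holomorphically to a
neighborhood of their union, for $w$ in a complex neighborhood of $w_0$. For
$(A,w)$ near $(A_0,w_0)$ the sum equals
\[
\frac{1}{2\pi\sqrt{-1}}\oint F(z,w)\,(zI-A)^{-1}\,\dd z,
\]
taken over the boundary circles. This integral is holomorphic in $w$ and in the
entries of $A$.
\end{proof}

\begin{lemma}\label{lem:phi}
The map $\phi_f$ is real-analytic on $\Herm^J(n)$. It commutes with complex
conjugation and with conjugation by $\U(n-1)\times\U(1)$. If $A=B\oplus c$ with
$c\in J$, then $\phi_f(A)=I$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:calculus} three times. First, $f[z,A]$ and $f[z,B]$ are
analytic in $(z,A)$. They are positive definite, so $\rho_A(z)$, $g_A(z)$ and
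$h_A(z)$ are analytic in $(z,A)$. Second, $g_A(B)f[B,y]^{-1}$ is analytic in
$(y,A)$, being the value at $B$ of the function $z\mapsto g_A(z)/f[z,y]$.
Third, the sum \eqref{eq:phi} is analytic in $A$.

The symmetries can be read off from \eqref{eq:phi}, since $\rho_A$ depends only
on the spectra of $A$ and $B$. Suppose $A=B\oplus c$. Then $\phi_f(A)$
multiplies an eigenvector of $B$ with eigenvalue $y$ by
$h_A(y)g_A(y)/f[y,y]=1$. It multiplies the last basis vector by $h_A(c)$, which
is also $1$ because $\rho_A(z)=f[z,c]$.
\end{proof}

\subsection{The main computation}
For $A\in\Herm^J_0(n)$, let $\ti A\in\Herm_0^{f(J)}(n)$ be the matrix with
coordinates $\big(f(\lambda(A)),\theta(A)\big)$. It exists because $f$ is
strictly increasing.

\begin{proposition}\label{prop:main}
For $A\in\Herm^J_0(n)$ we have $\det\psi_f(A)=\pm1$ and
\begin{equation}\label{eq:main}
\psi_f(A)=V(\ti A)\,V(A)^{-1},\qquad \gamma_f(A)=\ti A .
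\end{equation}
\end{proposition}

\begin{proof}
The case $n=1$ is trivial, and we proceed by induction. Keep the notation
$B,x,y,W$ of \eqref{eq:V}. Write $C=C(x,y)$ and $\ti C=C(f(x),f(y))$, and let
$\ti\beta_i,\ti\nu_r$ be the numbers \eqref{eq:betanu} for $f(x),f(y)$. Note
that $\rho_A(z)=\prod_rf[z,y_r]/\prod_jf[z,x_j]$. Dividing factor by factor, we
find
\[
\frac{\ti\beta_i^2}{\beta_i^2}
=\frac{\prod_rf[x_i,y_r]}{\prod_{j\ne i}f[x_i,x_j]}=g_A(x_i)^2,\qquad
\frac{\ti\nu_r^2}{\nu_r^2}
=\frac{\prod_jf[y_r,x_j]}{\prod_{s\ne r}f[y_r,y_s]}=h_A(y_r)^2 .
\]
By \eqref{eq:C}, it follows that
\[
\ti C_{ir}=h_A(y_r)\,\frac{g_A(x_i)}{f[x_i,y_r]}\,C_{ir}\quad(i<n),\qquad
\ti C_{nr}=h_A(y_r)\,C_{nr}.
\]
In other words, the $r$th column of $\ti C$ is the $r$th column of $C$
multiplied by a diagonal matrix $D_r$. Since $B=W\diag(x)W^{-1}$,
\[
WD_rW^{-1}=h_A(y_r)\begin{pmatrix}g_A(B)\,f[B,y_r]^{-1}&0\\0&1\end{pmatrix}.
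\]
This is the coefficient of $E_{y_r}(A)$ in \eqref{eq:phi}, and the $r$th column
of $WC=V(A)$ spans the image of $E_{y_r}(A)$. Therefore
\begin{equation}\label{eq:step}
\phi_f(A)\,WC=W\ti C .
\end{equation}
As $C$ and $\ti C$ are real orthogonal, $\det\phi_f(A)=\pm1$.

The corner of $\ti A$ of size $n-1$ is $\ti B$, and $\ti A$ has the same angles
as $A$. Using \eqref{eq:V} for $\ti A$, the induction hypothesis, and
\eqref{eq:step}, we obtain
\[
V(\ti A)=V(\ti B)\,\theta^{(n-1)}\,\ti C=\psi_f(B)\,W\ti C
=\psi_f(B)\,\phi_f(A)\,V(A)=\psi_f(A)\,V(A).
\]
This is the first equation in \eqref{eq:main}. The second follows, because the
eigenvalues of $\ti A$ are the $f(y_r)$.
\end{proof}

\subsection{Proof of Theorems \ref{th:real}--\ref{th:psi} and \ref{th:formula}}
By Lemma \ref{lem:phi}, $\psi_f$ and $\gamma_f$ are real-analytic on
$\Herm^J(n)$. By Proposition \ref{prop:main} and density, $\psi_f$ is unitary
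with determinant $\pm1$. It equals $I$ at diagonal matrices and $\Herm^J(n)$ is
connected, so it takes values in $\SU(n)$. On the dense set, $\gamma_f$ is the
map $(\lambda,\theta)\mapsto(f(\lambda),\theta)$. Hence the identities
\begin{gather*}
\lambda\circ\gamma_f=f\circ\lambda,\qquad
\gamma_f(A)^{(k)}=\gamma_f(A^{(k)}),\\
\gamma_{f^{-1}}\circ\gamma_f=\on{id},\qquad
\gamma_f\circ\gamma_{f^{-1}}=\on{id}
\end{gather*}
hold on a dense set, and so everywhere. In particular $\gamma_f$ is a
real-analytic diffeomorphism.

Now put $\psi=\psi_{\exp}$ and $\gamma=\gamma_{\exp}$. By Lemma
\ref{lem:gamma}, $\gamma$ is the unique continuous map satisfying (a)--(c).
Property (e) holds on $\Herm_0(n)$ by the last claim of Proposition
\ref{prop:coord}, hence everywhere. By Lemma \ref{lem:phi}, $\psi$ commutes
with conjugation by $T(n)$ and with complex conjugation, and
$\psi(B\oplus0)=\psi(B)\oplus I$. This gives (d), (f) and the remaining half of
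(g), and Theorem \ref{th:herm} is proved.

Since $\psi$, $\gamma$ and $\gamma^{-1}$ commute with complex conjugation,
$\psi$ maps $\Sym(n)$ into $\SO(n)$, and $\gamma$ restricts to a real-analytic
diffeomorphism $\Sym(n)\to\Sym^+(n)$. Also $\psi(0)=I$. Together with Lemma
\ref{lem:psi}, this proves Theorem \ref{th:real}.

Finally, $\chi(t,A)$ lies in $\U(n-1)$, so $V(t\bullet A)=\chi(t,A)V(A)$. In
the same way, (b) gives $V(\gamma(t\bullet A))=\chi(t,\gamma(A))V(\gamma(A))$.
Substituting these into \eqref{eq:main} yields \eqref{eq:equiv}. Uniqueness is
again Lemma \ref{lem:psi}. This proves Theorems \ref{th:psi} and
\ref{th:formula}. \qed

\section{The Poisson property}\label{sec:poisson}

Since $\gamma$ is now known to be a diffeomorphism, it is enough to compare the
two Poisson structures on the dense set. There we use the action-angle
description, as in \cite[Section 2]{ALL}.

\subsection{The two Poisson structures}
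Let $\mf{b}$ be the Lie algebra of $\U(n)^*$, that is, the upper triangular
matrices with real diagonal. The decomposition
$\mf{gl}(n,\C)=\mf{u}(n)\oplus\mf{b}$ is into isotropic subalgebras for the
invariant form $\langle a,b\rangle=2\on{Im}\tr(ab)$. This identifies $\mf{b}$
with $\mf{u}(n)^*$. If $\eta\in\mf{b}$ corresponds to
$A=\eta+\eta^*\in\Herm(n)$, then $\langle\eta,\xi\rangle=\on{Im}\tr(A\xi)$ for
$\xi\in\mf{u}(n)$. As $\xi$ ranges over $\mf{u}(n)$, the 1-forms
\[
\alpha_\xi=\on{Im}\tr(\xi\,\dd A),\qquad
\alpha^+_\xi=\langle X^{-1}\dd X,\xi\rangle
\]
span the cotangent spaces of $\mf{u}(n)^*$ and of $\U(n)^*$. The Kirillov
structure $\pi$ and the Lu-Weinstein structure $\pi^+$ \cite{LW} are given by
\begin{equation}\label{eq:pi}
\pi(\alpha_\xi,\alpha_\zeta)=\on{Im}\tr(A[\xi,\zeta]),\qquad
\pi^+(\alpha^+_\xi,\alpha^+_\zeta)
=\langle\on{pr}_{\mf{b}}\Ad_X\xi,\Ad_X\zeta\rangle .
\end{equation}
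The signs are chosen so that $\pi$ is the linearization of $\pi^+$ at $I$.
Complex conjugation preserves $\mf{u}(n)$ and $\mf{b}$ and changes the sign of
$\langle\cdot,\cdot\rangle$. So by \eqref{eq:pi} it reverses both $\pi$ and
$\pi^+$.

The vector field $\pi(\alpha_\xi,\cdot)$ is $\dot A=[A,\xi]$. The vector field
$\pi^+(\alpha^+_\xi,\cdot)$ is
\[
\dot X=(\on{pr}_{\mf{b}}\Ad_X\xi)X=X\xi-\kappa X,\qquad
\kappa=\on{pr}_{\mf{u}(n)}\Ad_X\xi .
\]
In terms of $P=X^*X$ it reads $\dot P=[P,\xi]$.

\medskip
\emph{Remark.} In \cite{AM} the pairing on $\Herm(n)$ is twice ours, and $X$ is
identified with $(X^*X)^{1/2}$. As pointed out in \cite[Section 3]{ALL}, the
square root does not commute with passing to corners, so the Gelfand-Zeitlin
variables have to be taken from $X^*X$. With the identifications of \cite{AM},
the Poisson diffeomorphism of Theorem \ref{th:poisson} is written
$A\mapsto\gamma(2A)^{1/2}=\exp(\Ad_{\psi(2A)}A)$.

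\subsection{Action-angle variables}
Write the entries of $\theta^{(k)}$ as $\exp(\sqrt{-1}\,\vartheta^{(k)}_i)$.

\begin{lemma}[Guillemin-Sternberg \cite{GS}, Flaschka-Ratiu \cite{FR1}]
\label{lem:ham}
The vector fields $\pi(\dd\lambda^{(k)}_i,\cdot)$ on $\Herm_0(n)$ and
$\pi^+(\dd\mu^{(k)}_i,\cdot)$ on $\Herm^+_0(n)$ are equal to
$-\partial/\partial\vartheta^{(k)}_i$ for $k<n$, and vanish for $k=n$.
\end{lemma}

\begin{proof}
At a given point, let $E$ be the spectral projection of the $k$th corner for
the eigenvalue $\lambda^{(k)}_i$, extended by zeros, and put
$\xi=\sqrt{-1}\,E$. The first variation of a simple eigenvalue is
$\dd\lambda^{(k)}_i=\tr(E\,\dd A)=\alpha_\xi$.

On $\U(n)^*$, put $Y=X^{(k)}$. Since $X$ is upper triangular, $P^{(k)}=Y^*Y$
and $(X^{-1}\dd X)^{(k)}=Y^{-1}\dd Y$. Moreover
$EY^*=EP^{(k)}Y^{-1}=\lambda^{(k)}_iEY^{-1}$. Hence
\[
\dd\lambda^{(k)}_i=2\on{Re}\tr(EY^*\dd Y)
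=2\lambda^{(k)}_i\on{Re}\tr(EY^{-1}\dd Y)=\lambda^{(k)}_i\,\alpha^+_\xi ,
\]
that is, $\dd\mu^{(k)}_i=\alpha^+_\xi$.

The two vector fields are therefore $[A,\xi]$ and $[P,\xi]$. These vanish for
$k=n$. For $k<n$ they are, by \eqref{eq:action}, minus the generator of the
$i$th circle in $T(k)$. By Proposition \ref{prop:coord}, that generator is
$\partial/\partial\vartheta^{(k)}_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poisson}]
Use the coordinates $(\lambda,\theta)$ on $\Herm_0(n)$ and $(\mu,\theta)$ on
$\Herm_0^+(n)$, in which $\gamma$ is the identity map. By Lemma \ref{lem:ham},
all brackets involving an action variable are the same constants on both
sides. It remains to consider the bracket $\{\vartheta,\vartheta'\}$ of two
angles, for either structure. By the Jacobi identity it Poisson commutes with
the action variables, so by Lemma \ref{lem:ham} it does not depend on $\theta$.
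It is therefore invariant under complex conjugation. On the other hand,
conjugation reverses the Poisson structure and changes the signs of both
$\vartheta$ and $\vartheta'$, so it changes the sign of
$\{\vartheta,\vartheta'\}$. Hence this bracket is zero on both sides. We
conclude that $\gamma_*\pi=\pi^+$ on the dense set $\Herm^+_0(n)$, and by
continuity on all of $\Herm^+(n)$.
\end{proof}

\end{document}
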